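\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Large cliques and large independent sets:\\ where exactly does hardness begin?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex is {\em $k$-enabling} if some $k$-clique and some independent set of size $k$ contain it. The other vertices are {\em $k$-excluding}. Feige and Pauzner showed how to find a $k$-excluding vertex in time $n^{O(1/\delta^2)}$ in graphs with $n\le(4-\delta)k$ vertices, and proved that detecting one is NP-hard for $n\ge(4+\varepsilon)k$. We determine the exact threshold: the problem is solvable in polynomial time for all $n\le 4k-4$, and is NP-hard for $n=4k-3$. For $n=4k-4+t$ with $1\le t\le k$ we solve it in time $2^{O(\sqrt{tn})}$, which is optimal under the Exponential Time Hypothesis. We also prove that at most $n^2/(4k-4)$ vertices of a graph are $k$-enabling. This bound is sharp, and all the $k$-excluding vertices that it guarantees can be produced in polynomial time. Finally, we disprove a conjecture of Bitonti, Hogan and Walker Mackay on the analogous threshold for three or more colors.
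\end{abstract}

\section{Introduction}

Let $G(V,E)$ be a graph on $n$ vertices, and let $2\le k\le\ell$ be integers. A vertex is {\em $(k,\ell)$-enabling} if it lies in a clique of size $k$ and in an independent set of size $\ell$. (Assuming $k\le\ell$ loses nothing, as $G$ can be complemented.) Our main interest is in $\ell=k$. In this case we follow Feige and Pauzner~\cite{FP} and call such a vertex {\em $k$-enabling}, and any other vertex {\em $k$-excluding}. The graph is $k$-enabling if it has no $k$-excluding vertex. We say that an algorithm {\em excludes} a vertex if it correctly declares that the vertex is not enabling, and correctly names a requirement (clique or independent set) that fails.

Feige and Pauzner proved that a $k$-enabling graph has at least $4k-O(k^{2/3})$ vertices. The exact minimum is known to be $4k-4$~\cite{EGH,Holzman,BHW}. We begin with a finer existential question: how many vertices of a smaller graph can be enabling? If $n<k+\ell-1$ the answer is zero. For larger $n$, define
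\[
f(n,k,\ell)=\min\left\{n,\ \left\lfloor\frac{(n+\ell-k)^2}{4(\ell-1)}\right\rfloor\right\}.
\]
Throughout the paper, $d=k-1$ and $d'=\ell-1$.

\begin{proposition}\label{pro:lower}
For $n\ge k+\ell-1$, some graph on $n$ vertices has at least $f(n,k,\ell)$ vertices that are $(k,\ell)$-enabling.
\end{proposition}

\begin{proof}
Take an independent set $B$ of size $b=\lceil(n+d'-d)/2\rceil\ge\ell$ and a clique $A$ of size $a=n-b\ge d$. Choose $A'\subseteq A$ of size $\min\{a,\lfloor b(a-d)/d'\rfloor\}$. Give each vertex of $A'$ exactly $d'$ non-neighbors in $B$, in {\em round-robin} fashion: order $B$ cyclically and hand out consecutive intervals. All other pairs in $A\times B$ are edges.

A vertex of $B$ has at most $\lceil d'|A'|/b\rceil\le a-d$ non-neighbors in $A$, so it is enabling. If $A'$ is nonempty then $a\ge k$, so the vertices of $A'$ are enabling too. As $b(a-d+d')=\lfloor(n+d'-d)^2/4\rfloor$, we have $b+|A'|=f(n,k,\ell)$.
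\end{proof}

Our first theorem says that this construction is optimal.

\begin{restatable}{theorem}{thmcount}\label{thm:count}
A graph on $n$ vertices has at most $f(n,k,\ell)$ vertices that are $(k,\ell)$-enabling. In particular, at most $n^2/(4k-4)$ of its vertices are $k$-enabling.
\end{restatable}

We turn to computation. The main algorithmic theorem of~\cite{FP} excludes one vertex in time $n^{O(1/\delta^2)}$ when $n\le(4-\delta)k$ and $k$ is large in terms of $\delta$. We obtain a single polynomial time bound for the whole range in which a $k$-excluding vertex must exist. Moreover, we exclude as many vertices as can be guaranteed.

\begin{restatable}{theorem}{thmfind}\label{thm:find}
There is a deterministic polynomial time algorithm that, given $k$, $\ell$ and a graph on $n$ vertices, excludes at least $n-f(n,k,\ell)$ vertices. In particular, it finds a $k$-excluding vertex whenever $n<4k-4$.
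\end{restatable}

For example, if $\ell=k$ and $n\le(4-\delta)(k-1)$, then at least $\delta n/4$ vertices are excluded. From $n=4k-4$ onwards the graph might be $k$-enabling, and there is a decision problem to solve.

\begin{restatable}{theorem}{thmabove}\label{thm:above}
There is a deterministic algorithm that, given $k$ and a graph on $n=4k-4+t$ vertices with $t\ge0$, runs in time $2^{O(\sqrt{tn})}n^{O(1)}$, and either excludes a vertex, or finds for every vertex a $k$-clique and an independent set of size $k$ that contain it. In particular, the time is polynomial for $n=4k-4$.
\end{restatable}

One might hope for polynomial time for every constant $t$, as the hardness result of~\cite{FP} needs $t=\Omega(k)$. In fact, one extra vertex makes the problem hard, and the exponent $\sqrt{tn}$ is the right one.

\begin{restatable}{theorem}{thmhard}\label{thm:hard}
Let $t=t(k)\ge1$ be an integer function that is bounded by a polynomial in $k$ and computable in time polynomial in $k$, for example $t=1$. For inputs $(G,k)$ with $n=4k-4+t$ vertices, the following hold.
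\begin{enumerate}
\item It is NP-complete to decide whether $G$ is $k$-enabling.
\item Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm finds a $k$-excluding vertex, even under the promise that there is one.
\item If also $t(k)\le k$ and $t(k+1)\le2t(k)$ for all $k$, then under the Exponential Time Hypothesis the decision problem cannot be solved in time $2^{o(\sqrt{tn})}$.
\end{enumerate}
\end{restatable}

Our last result concerns the existential threshold with more colors. Let $n_r(k)$ be the least $n$ for which the edges of $K_n$ can be $r$-colored so that every vertex lies in a monochromatic $k$-clique of every color. Thus $n_2(k)=4(k-1)$. Bitonti, Hogan and Walker Mackay~\cite{BHW} conjectured that $n_r(k)=2r(k-1)$ for every $r$ and all sufficiently large $k$. This holds only for $r=2$.

\begin{restatable}{proposition}{procolors}\label{pro:colors}
Let $k\ge3$. Then $n_3(k)\le6(k-1)-1$, and $n_r(k)\le2r(k-1)-2$ for every $r\ge4$.
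\end{restatable}

\subsection{Related work}

The computational questions were introduced in~\cite{FP}, with motivation from secret sharing. There the shares are vertices of a graph, and they form a clique or an independent set according to the value of a secret bit. A participant who can exclude her own vertex learns the secret. To our knowledge, the algorithm and the hardness result of~\cite{FP} were the best known before this work.

The existential question has been studied several times. Entringer, Goddard and Henning~\cite{EGH} showed that the smallest graph in which all vertices are $(k,\ell)$-enabling has $\lceil(\sqrt{k-1}+\sqrt{\ell-1})^2\rceil$ vertices. Buci\'c, Lidick\'y, Long and Wagner~\cite{BLLW} met the case $\ell=k$ in a problem on partitions of boxes, and also asked about more colors. In response, Holzman~\cite{Holzman} proved the bound $4k-4$ and characterized the extremal graphs. Bitonti, Hogan and Walker Mackay~\cite{BHW}, answering the conjecture in~\cite{FP}, proved the two-parameter lower bound by linear programming duality, and showed that $2rk-2r(r-1)\le n_r(k)\le 2r(k-1)$. The theorem of~\cite{EGH} is recovered from Proposition~\ref{pro:lower} and Theorem~\ref{thm:count} by asking when $f(n,k,\ell)=n$. The split graphs in Proposition~\ref{pro:lower} are variants of the extremal examples in~\cite{Holzman,BHW}.

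Like~\cite{Holzman,BHW}, we average the inequality $|C\cap I|\le1$ over cliques $C$ and independent sets $I$. We take the weights of the average from an eigenvector. This lets us ignore vertices that are not enabling, and it yields a stability statement. It also lets us replace cliques and independent sets by points of the theta body of Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS}, which can be computed efficiently.

We use two known results on vertex cover. Let $\mathrm{LP}(H)$ be the minimum total weight of an assignment of nonnegative weights to the vertices of $H$ in which the endpoints of each edge have total weight at least~1.

\begin{theorem}[\cite{NT,LNRRS}]\label{thm:vc}
The value $\mathrm{LP}(H)$ is attained by weights in $\{0,\frac12,1\}$. If $H$ has a vertex cover of size at most $\mathrm{LP}(H)+\lambda$, then a minimum vertex cover can be found in time $2.3146^{\lambda}|V(H)|^{O(1)}$.
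\end{theorem}

Our hardness proof uses Poljak's edge subdivision~\cite{Poljak}. Its second part follows Selman's argument for P-selective sets~\cite{Selman}. For its third part we use the fact that under the Exponential Time Hypothesis, Independent Set cannot be solved in time $2^{o(M)}$, where $M$ is the number of vertices plus the number of edges~\cite{IPZ}.

\section{Upper bound on the number of enabling vertices}

For $x\in\mathbb{R}^V$ and $U\subseteq V$ we write $x(U)=\sum_{u\in U}x(u)$. The set of neighbors of $v$ is $N(v)$. We use the theta body in the matrix form of~\cite{LS}.

\begin{definition}
A vector $x\in\mathbb{R}^V$ is a {\em clique vector} of $G$ if there is a positive semidefinite matrix $X$, indexed by $\{0\}\cup V$, with $X_{00}=1$, with $X_{0u}=X_{uu}=x(u)$ for all $u\in V$, and with $X_{uv}=0$ for all distinct non-adjacent $u,v\in V$. An {\em IS vector} is a clique vector of the complement of $G$.
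\end{definition}

The clique vectors form a convex set. It lies in $[0,1]^V$, by the $2\times2$ principal minors. It contains the indicator vector $x$ of every clique, including the empty one, as shown by $X=(1,x)(1,x)^T$. We recall the proof of the following standard fact.

\begin{lemma}\label{lem:anti}
If $x$ is a clique vector and $y$ is an IS vector, then $\ip xy\le1$. In particular, $x(I)\le1$ for every independent set $I$, and $y(C)\le1$ for every clique $C$.
\end{lemma}

\begin{proof}
Let $X,Y$ be the corresponding matrices. Negating row $0$ and then column $0$ of $Y$ gives a positive semidefinite matrix $Y'$. For distinct $u,v\in V$ we have $X_{uv}Y_{uv}=0$. Hence $0\le\mathrm{tr}(XY')=1-2\ip xy+\ip xy$.
\end{proof}

Semidefinite programs are solved only approximately, so we allow an error of $\eta=(10n)^{-6}$.

\begin{definition}
A {\em witness} for a vertex $v$ consists of a clique vector $x_v$ and an IS vector $y_v$ with $x_v(v)=y_v(v)=1$, $x_v(V)=k-\eta$ and $y_v(V)=\ell-\eta$.
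\end{definition}

By Lemma~\ref{lem:anti}, $x_v$ vanishes on the non-neighbors of $v$, and $y_v$ vanishes on the neighbors of $v$. The next lemma chooses how to average the witnesses.

\begin{lemma}\label{lem:balance}
Let $S$ be a nonempty set of vertices that have witnesses, and suppose that $T=V\setminus S$ has at most $d-1$ vertices. There are probability distributions $\mu,\nu$ on $S$ and numbers $p,q\ge1-\eta$ such that $x=\sum_{v\in S}\mu(v)x_v$ and $y=\sum_{v\in S}\nu(v)y_v$ satisfy
\begin{equation}\label{eq:fixed}
x|_S=\mu+p\nu,\qquad y|_S=\nu+q\mu .
\end{equation}
Moreover, with $z=\sum_{u\in T}x(u)y(u)$,
\begin{equation}\label{eq:key}
\|\sqrt q\,\mu+\sqrt p\,\nu\|_2^2+(\sqrt{pq}-1)^2\ip\mu\nu\le1-z .
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the $S\times S$ matrices with zero diagonal and with $P_{uv}=x_v(u)$, $Q_{uv}=y_v(u)$ for $u\ne v$. They are nonnegative, and all their column sums are at least $d-\eta-|T|\ge1-\eta$. By the Perron--Frobenius theorem, some probability vector $\mu$ is an eigenvector of $QP$. Write $P\mu=p\nu$ with $\nu$ a probability vector. Then $Q\nu=q\mu$ for some $q$, and the column sums give $p,q\ge1-\eta$. This proves~\eqref{eq:fixed}.

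By convexity $x$ is a clique vector and $y$ is an IS vector, so Lemma~\ref{lem:anti} gives
\[
1-z\ge\ip{\mu+p\nu}{\nu+q\mu}=q\|\mu\|_2^2+p\|\nu\|_2^2+(1+pq)\ip\mu\nu .
\]
The last expression equals the left side of~\eqref{eq:key}.
\end{proof}

To see the idea, take $S=V$, $\ell=k$ and $\eta=0$. Then $p=q=d$, and~\eqref{eq:key} gives $1\ge d\|\mu+\nu\|_2^2\ge4d/n$, which is the bound $n\ge4k-4$. In general we must account for the weight that falls on $T$.

\begin{lemma}\label{lem:count}
At most $f(n,k,\ell)$ vertices have witnesses.
\end{lemma}

\begin{proof}
Let $S$ be the set of these vertices, and let $T=V\setminus S$. Put $h=d-|T|$ and $m=n-d-d'$. Then
\[
|S|=m+d'+h,\qquad \frac{(n+\ell-k)^2}{4(\ell-1)}=m+d'+\frac{m^2}{4d'} .
\]
We may assume that $S\ne\emptyset$, and we need to show that $4d'h\le m^2$. This is clear if $h\le0$, so assume that $h\ge1$ and apply Lemma~\ref{lem:balance}.

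Put $w=1-z\le 1$. By~\eqref{eq:key} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
(\sqrt p+\sqrt q)^2\le|S|\,w .
\end{equation}
The left side is at least $1$, so $w\ge1/n$. Summing~\eqref{eq:fixed} over $S$ gives $p=d-\eta-x(T)$ and $q=d'-\eta-y(T)$. In particular $p,q\le d'$. Summing $(1-x(u))(1-y(u))\ge0$ over $T$ gives $x(T)+y(T)\le|T|+z$. Hence, with $\varepsilon=2\eta n$,
\[
p+q\ge d'+h-z-2\eta\ge d'+(h-\varepsilon)w ,
\]
where we used $h-z\ge hw$ and $2\eta\le\varepsilon w$. From $(d'-p)(d'-q)\ge0$ we now get $pq\ge d'(p+q-d')\ge d'(h-\varepsilon)w$. Substitute both bounds in~\eqref{eq:cs} and divide by $w$. As $w\le1$, we obtain
\[
|S|\ge d'+h-\varepsilon+2\sqrt{d'(h-\varepsilon)},\qquad\text{that is,}\qquad m+\varepsilon\ge2\sqrt{d'(h-\varepsilon)} .
\]
We have $m\le n$, and $d'\le n$ because a witness exists. Squaring therefore gives $4d'h-m^2\le\varepsilon(2m+\varepsilon+4d')\le7n\varepsilon<1$. Since $4d'h-m^2$ is an integer, it is at most $0$.
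\end{proof}

The upper bound follows.

\thmcount*

\begin{proof}
If $v$ lies in a $k$-clique $C$, then a suitable convex combination of the indicator vectors of $C$ and $\{v\}$ serves as $x_v$. The same holds for $y_v$. So every enabling vertex has a witness, and Lemma~\ref{lem:count} applies.
\end{proof}

\section{Algorithms for finding \texorpdfstring{$k$}{k}-excluding vertices}

Unlike cliques and independent sets, witnesses are easy to find.

\begin{lemma}\label{lem:sdp}
Given a vertex $v$, one can in polynomial time either exclude $v$ or find a rational witness for $v$.
\end{lemma}

\begin{proof}
We describe the search for $x_v$. The search for $y_v$ is the same, in the complement graph and with $\ell$ in place of $k$.

Maximize $x(N(v))$ over the clique vectors $x$ of $G[N(v)]$. In terms of the free entries of $X$, the feasible region is convex and has all coordinates in $[-1,1]$. It contains a ball of radius $n^{-O(1)}$ around the point with $x(u)=\frac1{n+1}$ for all $u$ and all other free entries zero. So the ellipsoid method~\cite{GLS} finds in polynomial time a feasible rational solution whose value is within $\eta$ of the optimum. (A nearly feasible point is made feasible by moving it slightly towards the center of the ball.)

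If the value found is below $d-\eta$, then $N(v)$ contains no $d$-clique, and we declare that $v$ is in no $k$-clique. Otherwise, take a convex combination with the solution for the empty clique, to make the value exactly $d-\eta$. Extend $X$ by zero rows and columns for the non-neighbors of $v$, and by a copy of row and column $0$ for $v$. The new matrix is positive semidefinite, and it defines the required $x_v$.
\end{proof}

\thmfind*

\begin{proof}
Apply Lemma~\ref{lem:sdp} to every vertex. By Lemma~\ref{lem:count}, at most $f(n,k,\ell)$ vertices receive a witness, and all the others are excluded. If $n<4k-4$, then $f(n,k,k)\le n^2/(4k-4)<n$.
\end{proof}

For $n\ge4k-4$, all vertices may have witnesses. If $n$ is close to $4k-4$, then~\eqref{eq:key} is nearly tight. We use this to split the graph into a part $A$ with no large independent set and a part $B$ with no large clique. Then we show that every subset of $A$ contains a clique on almost half of its vertices, which makes Theorem~\ref{thm:vc} applicable.

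\thmabove*

\begin{proof}
If $t\ge n/400$ or $d=1$, exhaustive search meets the time bound. So assume that $t<n/400$ and $d\ge2$. Then $8\le n\le5d$. The algorithm stops as soon as it excludes a vertex.

Apply Lemma~\ref{lem:sdp} with $\ell=k$ to every vertex. If none is excluded, apply Lemma~\ref{lem:balance} with $S=V$. Here $z=0$, and all columns of $P$ and $Q$ sum to $p=q=d-\eta$. Thus $\mu$ is a stationary distribution of the rational stochastic matrix $QP/p^2$, and $\mu,\nu$ can be computed by linear programming. As the entries of $\mu+\nu$ sum to $2$, inequality~\eqref{eq:key} becomes
\begin{equation}\label{eq:stab}
p\sum_{u\in V}\Big(\mu(u)+\nu(u)-\frac2n\Big)^2+(p-1)^2\ip\mu\nu\le1-\frac{4p}n=\frac{t+4\eta}n .
\end{equation}
Let $A=\{u:\nu(u)\ge\mu(u)\}$ and $B=V\setminus A$, and let $a,b$ be their sizes.

\medskip
{\bf The case $t=0$.} Put $\gamma=\sqrt\eta=(10n)^{-3}$. The right side of~\eqref{eq:stab} is at most $\eta/2$, and $(p-1)^2\ge\frac12$. So every $u$ satisfies $|\mu(u)+\nu(u)-\frac2n|\le\gamma$ and $\min\{\mu(u),\nu(u)\}\le\gamma$. Hence on $B$ we have $\nu\le\gamma$ and $\mu\ge1/n$.

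Let $v\in B$. Since $P\mu=p\nu$, we have $\mu(v)x_v(u)\le p\nu(u)$ for all $u\ne v$. Therefore $x_v(B\setminus\{v\})\le n^3\gamma=0.001$, and $x_v(A)>d-\frac12$. It follows that $v$ has at least $d$ neighbors in $A$. Symmetrically, every vertex of $A$ has at least $d$ non-neighbors in $B$. Counting the pairs in $A\times B$ gives $dn\le ab\le n^2/4=dn$. So $a=b=2d$, and the bipartite graph between $A$ and $B$ is $d$-regular.

If two of the $d$ neighbors of $v$ in $A$ were non-adjacent, Lemma~\ref{lem:anti} would give $x_v(A)\le d-1$. So the sets $\{v\}\cup(N(v)\cap A)$, for $v\in B$, are $k$-cliques, and they cover $V$. Symmetrically we get independent sets of size $k$ that cover $V$. The algorithm outputs these sets. (This is the extremal structure described by Holzman~\cite{Holzman}.)

\medskip
{\bf The case $t\ge1$.} We first show that cliques make little use of $B$, and independent sets make little use of $A$.

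\begin{claim}\label{cl:small}
Every clique in $B$ and every independent set in $A$ has at most $16t$ vertices. All of them can be listed in time $2^{6t}n^{O(1)}$.
\end{claim}

\begin{proof}
Let $Z=\{u:\mu(u)+\nu(u)<1/n\}$. By~\eqref{eq:stab}, $|Z|\le n(t+4\eta)/p\le6t$. By~\eqref{eq:fixed},
\[
x+y=(p+1)(\mu+\nu),\qquad x-y=(p-1)(\nu-\mu).
\]
Outside $Z$ we thus have $x+y\ge d/n\ge\frac15$. Hence $x\ge\frac1{10}$ on $A\setminus Z$ and $y\ge\frac1{10}$ on $B\setminus Z$. By Lemma~\ref{lem:anti}, an independent set has at most $10$ vertices in $A\setminus Z$, and a clique has at most $10$ vertices in $B\setminus Z$. Both assertions follow.
\end{proof}

Put $D=d-16t$ and $L=5\sqrt{tn}$. Both lie between $0$ and $n/4$. Define the {\em surplus} of a vertex by
\[
\sigma(v)=|A\cap N(v)|-D\quad(v\in B),\qquad \sigma(u)=|B\setminus N(u)|-D\quad(u\in A).
\]
By Claim~\ref{cl:small}, a vertex of $B$ with negative surplus is in no $k$-clique, and a vertex of $A$ with negative surplus is in no independent set of size $k$. We exclude such a vertex if there is one. Otherwise all surpluses are nonnegative. Their sum is $ab-Dn$, so
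\begin{equation}\label{eq:surplus}
\sigma(V)+\Big(b-\frac n2\Big)^2=n\Big(\frac n4-D\Big)=\frac{65}{4}tn\le L^2 .
\end{equation}
Call a vertex {\em heavy} if its surplus exceeds $L$. By~\eqref{eq:surplus} there are at most $L$ heavy vertices, and $a,b\ge\frac n2-L\ge\frac n4$.

For each $v\in B$ that is not heavy, search for a clique $C_v$ of size $D$ in $A\cap N(v)$. This amounts to finding a vertex cover of size $\sigma(v)\le L$ in the complement of $G[A\cap N(v)]$. Branching on the two endpoints of an uncovered edge does so in time $2^Ln^{O(1)}$. If there is no such clique, then by Claim~\ref{cl:small} $v$ is in no $k$-clique, and we exclude it. Suppose that all searches succeed, and set $C_v=\emptyset$ for heavy $v\in B$.

\begin{claim}\label{cl:half}
Every $U\subseteq A$ contains a clique of size at least $|U|/2-4L$.
\end{claim}

\begin{proof}
There are $|U|(b-D)-\sigma(U)$ edges between $U$ and $B$. The number of edges $uv$ with $u\in A$, $v\in B$ and $u\notin C_v$ is at most $\sigma(B)+DL$. Also, $D\le n/4\le(b+L)/2$. Hence
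\[
\sum_{v\in B}|C_v\cap U|\ge|U|(b-D)-L^2-DL\ge|U|\,\frac{b-L}2-\frac{nL}2\ge\frac{|U|\,b}2-nL .
\]
As $b\ge n/4$, one of the $b$ cliques $C_v\cap U$ is as large as claimed.
\end{proof}

\begin{claim}\label{cl:exact}
For every $U\subseteq A$, a maximum clique of $G[U]$ can be found in time $2^{O(L)}n^{O(1)}$.
\end{claim}

\begin{proof}
Let $H$ be the complement of $G[U]$. Take half-integral weights that attain $\mathrm{LP}(H)$, and let $U_1$ and $U_{1/2}$ be the sets of vertices of weight $1$ and $\frac12$. Every edge of $H$ meets $U_1$ or lies inside $U_{1/2}$. Let $C$ be the clique of $G$ that Claim~\ref{cl:half} provides in $U_{1/2}$. Then $U_1\cup(U_{1/2}\setminus C)$ is a vertex cover of $H$ of size at most $\mathrm{LP}(H)+4L$. Now apply Theorem~\ref{thm:vc}.
\end{proof}

We can now find a largest clique through any vertex $v$, heavy or not. Go over all cliques $C\subseteq B$, including the empty one, for which $C\cup\{v\}$ is a clique. Extend $C\cup\{v\}$ by a maximum clique among its common neighbors in $A$, and keep the largest result. By Claims~\ref{cl:small} and~\ref{cl:exact}, this takes time $2^{O(\sqrt{tn})}n^{O(1)}$.

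Finally, repeat the steps that follow~\eqref{eq:surplus} in the complement graph, with $A$ and $B$ interchanged. This either excludes a vertex or finds a largest independent set through every vertex. If one of the largest sets found has fewer than $k$ vertices, we exclude the corresponding vertex. Otherwise we have all the required cliques and independent sets.
\end{proof}

\section{NP-hardness}

The reduction is guided by~\eqref{eq:surplus}. Even for $t=1$, that identity leaves room for $A$ to be larger than $n/2$ by about $\sqrt n$, and for a few vertices of $B$ to have surplus linear in $n$. We use the imbalance to place in $A$ the complement of a subdivided hard instance. We use the surplus to make one vertex of $B$ depend on its solution.

Let $\alpha(H)$ be the independence number of $H$. An instance $(H,h)$ of Independent Set asks whether $\alpha(H)\ge h$. We assume that $1\le h\le|V(H)|$, as other instances are trivial. To handle the search problem we encode two instances at once.

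\begin{lemma}\label{lem:reduction}
Let $(H_1,h_1)$ and $(H_2,h_2)$ be instances with $M$ vertices and edges altogether. Let $t$ and $d=k-1$ be positive integers with $\min\{t,d\}\cdot d\ge(24M)^2$. In time polynomial in $d+t$ one can construct a graph $G$ on $4d+t$ vertices, with two special vertices $v_1,v_2$, such that $v_i$ is $k$-enabling if and only if $\alpha(H_i)\ge h_i$, and all other vertices are $k$-enabling.
\end{lemma}

\begin{proof}
Assume first that $t\le d$. Set
\[
g=\lceil\sqrt{td}/5\rceil,\qquad m=\lceil d/g\rceil,\qquad \rho=d-g-1,\qquad R=2\rho+g .
\]
Since $\sqrt{td}\ge24$, we have $g\le\sqrt{td}/4\le d/4$. Also, $m\le6\sqrt{d/t}$.

\medskip
{\bf Subdivision.} Obtain $F_i$ from $H_i$ by replacing each edge by a path with $2m$ internal vertices. Subdividing an edge twice raises the independence number by exactly one~\cite{Poljak}, so $\alpha(F_i)=\alpha(H_i)+m|E(H_i)|$. Put $h_i'=h_i+m|E(H_i)|$ and $W_i=V(F_i)$. Let $F$ be the disjoint union of $F_1$ and $F_2$, and let $W=W_1\cup W_2$. Then
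\[
h_i'\le|W|\le2mM\le d/2 .
\]

We assign to each $w\in W$ a set $J(w)\subseteq\mathbb{Z}_R$ of size $\rho$, so that vertices adjacent in $F$ get disjoint sets. Let $w_0,\dots,w_{2m+1}$ be the path that replaces an edge. For $0\le j\le m$ put $s_j=\min\{jg,\rho\}$, and take the following integer intervals modulo $R$:
\[
J(w_{2j})=[s_j,\,s_j+\rho),\qquad J(w_{2j+1})=[s_j-\rho,\,s_j).
\]
As $s_0=0$ and $s_m=\rho$, both ends of the path get $[0,\rho)$. So different paths are consistent. Isolated vertices also get $[0,\rho)$. Since $0\le s_{j+1}-s_j\le g$, consecutive vertices get disjoint integer intervals that lie in a common interval of length $R$. These remain disjoint modulo $R$.

\medskip
{\bf The graph.} The vertex set of $G$ is $A\cup B$. The set $B=\mathbb{Z}_R\cup\{v_1,v_2\}$ is independent, and has size $b=2d-g$. The set $A=W\cup K$ has size $a=2d+t+g$, where $K$ consists of $a-|W|>d$ new vertices. On $W$ we place the complement of $F$. The set $K$ is a clique, and it is joined to all of $W$. The edges between $B$ and $A$ are as follows.
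\begin{itemize}
\item Each $u\in\mathbb{Z}_R$ is joined to $C_u=\{w\in W:u\in J(w)\}$ and to $d-|C_u|$ vertices of $K$.
\item Each $v_i$ is joined to $W_i$ and to $d-h_i'$ vertices of $K$.
\end{itemize}
Neighbors in $K$ are handed out in round-robin fashion.

Every vertex of $W$ has exactly $\rho+1$ neighbors in $B$. There are at most $bd-\rho|W|$ edges between $B$ and $K$, and
\[
(\rho+1)|K|-(bd-\rho|W|)=td-gt-g^2-|W|\ge td-\frac{td}4-\frac{td}{16}-\frac d2>0 .
\]
So every vertex of $K$ has at most $\rho+1$ neighbors in $B$.

\medskip
{\bf Correctness.} Every vertex of $A$ has at least $b-\rho-1=d$ non-neighbors in $B$, and $b\ge k$. Hence every vertex of $G$ is in an independent set of size $k$. Every vertex of $A$ forms a clique together with $K$, and so it is in a $k$-clique. For $u\in\mathbb{Z}_R$, the set $C_u$ is independent in $F$, so $N(u)$ is a clique of size $d$ in $G$. Finally, the largest clique through $v_i$ has size
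\[
1+(d-h_i')+\alpha(F_i)=k+\alpha(H_i)-h_i .
\]
This proves the lemma for $t\le d$.

If $t>d$, take the graph constructed for $t=d$, and add to the independent set $B$ another $t-d$ copies of some $u\in\mathbb{Z}_R$. The copies are $k$-enabling, and the neighborhoods of $v_1$ and $v_2$ do not change.
\end{proof}

\thmhard*

\begin{proof}
Given two instances of total size $M$, apply Lemma~\ref{lem:reduction} with $t=t(k)$, for the least $k$ that satisfies its hypothesis. Then $k\le(24M)^2+1$, so the reduction takes polynomial time.

For the first part, use two copies of one instance $(H,h)$. The resulting graph is $k$-enabling exactly when $\alpha(H)\ge h$. Membership in NP is clear.

For the third part, use the same reduction. Minimality of $k$ and $t(k-1)\le k-1$ give $t(k-1)\cdot k=O(M^2)$. As $t(k)\le2t(k-1)$ and $n\le5k$, we get $\sqrt{tn}=O(M)$. Time $2^{o(\sqrt{tn})}$ would thus solve Independent Set in time $2^{o(M)}$.

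For the second part, suppose that such an algorithm exists. We stop it whenever it exceeds its time bound. Given $(H,h)$, pick a vertex $w$ of $H$. Then $(H,h)$ is a yes instance if and only if at least one of
\[
(H_1,h_1)=(H-w,\,h),\qquad (H_2,h_2)=(H-w-N(w),\,h-1)
\]
is a yes instance. If one of the two is trivial, we either answer yes or continue with the other. Otherwise, run the algorithm on the graph of Lemma~\ref{lem:reduction}. Continue with $(H_2,h_2)$ if it outputs $v_1$, and with $(H_1,h_1)$ in all other cases. If the two instances have the same answer, the choice does not matter. If they do not, the only $k$-excluding vertex is the special vertex of the no instance, so we keep the yes instance. Thus each step preserves the answer and shrinks the graph. This solves Independent Set in polynomial time.
\end{proof}

\section{More than two colors}

The known colorings on $2r(k-1)$ vertices~\cite{BLLW,Holzman,BHW} devote $2(k-1)$ vertices to each color. We save vertices by letting a few of them complete the cliques of other vertices in three different colors.

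\procolors*

\begin{proof}
Edges that are not mentioned are colored arbitrarily.

\medskip
{\bf The case $r=3$.} Take clusters $Q_j$ of size $k-2$, for $j\in\mathbb{Z}_6$, and read colors modulo $3$. Give color $j$ to the edges inside $Q_j$ and to those between $Q_j$ and $Q_{j-1}\cup Q_{j-2}$. For $i\in\{j-1,j-2\}$, an {\em apex} for $(i,j)$ is a vertex joined in color $j$ to all of $Q_i\cup Q_j$. Add five vertices:
\begin{itemize}
\item a vertex $a_0$ that is an apex for $(j-1,j)$ for every even $j$, and a vertex $a_1$ that is an apex for $(j-1,j)$ for every odd $j$;
\item for each even $j$, a vertex $b_j$ that is an apex for $(j-2,j)$ and for $(j-1,j+1)$, and is joined in color $j+2$ to $Q_{j+2}\cup\{a_0\}$.
\end{itemize}
No edge is colored twice, and each of the twelve pairs $(i,j)$ has an apex. That apex, the cluster $Q_j$ and any one vertex of $Q_i$ form a $k$-clique of color $j$. These cliques cover every vertex in every color, except for $b_j$ in color $j+2$. That case is covered by $Q_{j+2}\cup\{a_0,b_j\}$. The number of vertices is $6(k-2)+5=6(k-1)-1$.

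\medskip
{\bf The case $r\ge4$.} The colors are $0,1,\dots,r-1$, and arithmetic on the nonzero colors is cyclic modulo $r-1$. For each sign $s\in\{+,-\}$ take a cluster $V_0^s$ of size $k-2$. For each sign $s$ and each $i\ne0$ take a cluster $V_i^s$ of size $k-1$, with one distinguished vertex $u_i^s$. For every color $i$, the edges inside $V_i^s$ get color $i$, and the edges between $V_i^+$ and $V_i^-$ get color $0$.

Order each pair of distinct nonzero colors, in such a way that every consecutive pair is ordered as $(i,i+1)$. This is possible since $r-1\ge3$. For a pair ordered as $(i,j)$, join $V_i^s$ to $V_j^s$ in color $i$ and to $V_j^{-s}$ in color $j$. Finally, for $i\ne0$:
\begin{itemize}
\item join $V_i^s\setminus\{u_i^s\}$ to $V_0^s$ in color $i$, and to $V_0^{-s}$ in color $0$;
\item join $u_i^s$ to $V_0^s$ in color $0$, and to $V_0^{-s}$ in color $i+1$.
\end{itemize}

Let $j\ne0$. For $i\notin\{0,j\}$, each vertex of $V_i^s$ forms a $k$-clique of color $j$ with $V_j^+$ or with $V_j^-$, and both clusters occur in this way. Each $w\in V_0^s$ lies in the $k$-clique $\{w,u_{j-1}^{-s}\}\cup(V_j^s\setminus\{u_j^s\})$, which has color $j$. So all vertices are covered in color $j$. In color $0$ they are covered by the $k$-cliques $V_0^s\cup\{u_i^s,v\}$, where $i\neq0$ and $v\in V_i^{-s}\setminus\{u_i^{-s}\}$. The number of vertices is $2r(k-1)-2$.
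\end{proof}

\end{document}
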